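\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\BK}{\mathcal B(K)}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\bs}{\mathbf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sorth}{\mathrel{\perp}_{w}^{\,s}}
\newcommand{\morth}{\mathrel{\perp\!\!\!\perp}_{w}^{\,s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}
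\DeclareMathOperator{\tr}{tr}

\title[Nonsurjective numerical radius orthogonality preservers]
{Preservers of mutual strong numerical radius orthogonality without surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ and $K$ be complex Hilbert spaces, with $H$ infinite dimensional.
We determine the additive maps $\BH\to\BK$ that preserve mutual strong
numerical-radius orthogonality in one direction and whose range contains
an operator with numerical radius larger than its essential numerical
radius, for instance a nonzero compact operator. They are the maps
$A\mapsto cVAV^*\oplus\Psi(A)$, where $V$ is a linear or conjugate-linear
isometry and $\Psi$ is real linear with $w(\Psi(A))\le|c|w(A)$. The
condition on the range cannot be dropped. We also determine the additive
preservers with dense range on every infinite-dimensional $C^*$-algebra.
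\end{abstract}
\maketitle

\section{Introduction and main results}

A vector $x$ of a normed space is Birkhoff--James orthogonal to $y$ when
adding a scalar multiple of $y$ never shortens $x$. By theorems of
Koldobsky~\cite{K} and of Blanco and Turn\v sek~\cite{BT}, a linear map
preserving this relation is a multiple of an isometry, whether or not it
is surjective. In an operator algebra one may allow all right multiples
of $y$. Preservers of the resulting mutual relation, for the operator
norm, are studied in~\cite{AGKRZ,KS}.

We are concerned with the numerical radius. For an element $a$ of a
$C^*$-algebra $\fA$, let $w(a)$ be the supremum of $|\rho(a)|$ over the
states $\rho$. Following Sun, Hou, and Qi~\cite{SHQ,SQH}, who treat
$\fA=\BH$, write $a\sorth b$ if $w(a+bx)\ge w(a)$ for all $x\in\fA$, and
$a\morth b$ if also $b\sorth a$. A \emph{preserver} is an additive map
$\Phi$ such that
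\[
 a\morth b\quad\Longrightarrow\quad\Phi(a)\morth\Phi(b).
\]
Tian and Xu~\cite[Theorem~1.1]{TX} proved that a nonzero preserver
$\BH\to\BH$, $\dim H\ge2$, has the form $A\mapsto cUAU^*$ with $U$ unitary
or antiunitary. In infinite dimension they assume surjectivity, and they
point out that $A\mapsto A\oplus0$ is otherwise a counterexample.

Our first result replaces surjectivity by a condition on one operator in
the range. Let $w_e(S)=\inf\{w(S+C):C\text{ compact}\}$ be the essential
numerical radius. The operators with $w_e(S)<w(S)$ form a dense open set,
which contains every nonzero compact operator.

\begin{theorem}\label{thm:main}
Let $H,K$ be complex Hilbert spaces, with $H$ infinite dimensional, and
let $\Phi:\BH\to\BK$ be additive. Assume that
\begin{equation}\label{eq:hyp}
 w_e(\Phi(A_0))<w(\Phi(A_0))\qquad\text{for some }A_0\in\BH.
\end{equation}
Then $\Phi$ is a preserver if and only if there exist $c\in\C\setminus\{0\}$,
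a linear or conjugate-linear isometry $V:H\to K$, and a real-linear map
$\Psi:\BH\to\mathcal B((VH)^\perp)$ such that
\begin{equation}\label{eq:form}
 \Phi(A)=cVAV^*\oplus\Psi(A),\qquad w(\Psi(A))\le|c|\,w(A)\qquad(A\in\BH).
\end{equation}
\end{theorem}

In particular, a preserver whose range is irreducible and contains one
nonzero compact operator is automatically surjective and of the form
$A\mapsto cUAU^*$. The infinite-dimensional part of
\cite[Theorem~1.1]{TX} is a special case.

One would like \eqref{eq:form} to hold for every nonzero preserver, but
this is false: some nonzero preservers $\BH\to\BH$ have commutative range
(Example~\ref{ex:comm}). What remains true without \eqref{eq:hyp} is that
$\Phi$ is a multiple of an isometry for $w$. This holds on every
infinite-dimensional $C^*$-algebra (Proposition~\ref{prop:iso}) and leads
to our second result.

\begin{theorem}\label{thm:cstar}
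Let $\fA,\fB$ be $C^*$-algebras, not necessarily unital, with $\fA$
infinite dimensional. A nonzero additive map $\Phi:\fA\to\fB$ with dense
range is a preserver if and only if
\[
 \Phi(a)=\kappa u\,\pi(a)\qquad(a\in\fA),
\]
where $\kappa>0$, $u$ is a central unitary multiplier of $\fB$, and
$\pi:\fA\to\fB$ is a real-linear $*$-isomorphism.
\end{theorem}

Hypothesis \eqref{eq:hyp} resembles that of Arveson's boundary
theorem~\cite{Ar}, but no complete boundedness is available here.
Nonsurjective isometries are poorly understood even for the operator
norm; see Cheung, Li, and Poon~\cite{CLP} and Mori~\cite{M}. The proof
in~\cite{TX} passes through the theorem of Bai and Hou~\cite{BH} on
surjective isometries for $w$. That route is closed for
Theorem~\ref{thm:main}, because isometries satisfying \eqref{eq:hyp} need
not have the form \eqref{eq:form} (Example~\ref{ex:sa}).

Section~\ref{sec:iso} proves the scaling of the numerical radius. In
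Section~\ref{sec:max}, \eqref{eq:hyp} yields compactness of sets of
maximizing vectors. Section~\ref{sec:lifts} shows that, generically,
suitable maximizing vectors in $K$ reproduce vector states of $\BH$. In
Section~\ref{sec:proof} we apply $\Phi$ to operators whose maximizing
vectors lie on a polynomial curve through prescribed vectors
$s_1,\dots,s_k$. This gives vectors in $K$ with the same Gram matrix as
the $s_j$, and $V$ is obtained as a limit. Theorem~\ref{thm:cstar} is
proved in Section~\ref{sec:cstar}, and Section~\ref{sec:sharp} contains
the examples.

\section{Scaling of the numerical radius}\label{sec:iso}

Inner products are linear in the second variable,
$(x\otimes y)z=x\ip yz$, and $P_x=x\otimes x$ for a unit vector $x$. The
projection onto a subspace $L$ is $P_L$, and $T$ is \emph{supported} on $L$
if $T=P_LTP_L$. We write $\T$ for the unit circle and
$\re T=(T+T^*)/2$. Recall that $\|T\|/2\le w(T)\le\|T\|$, and that
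$w(T)\le1$ exactly when $\re(\bar zT)\le I$ for all $z\in\T$.

The next proposition extends \cite[Proposition~5.1]{TX}, which treats maps
$\BH\to\BH$. The halving and averaging arguments are adapted from there.

\begin{proposition}\label{prop:iso}
Let $\fA$ be an infinite-dimensional $C^*$-algebra and let $\Phi$ be a
nonzero preserver from $\fA$ into a $C^*$-algebra. Then $\Phi$ is real
linear, and $w(\Phi(x))=\kappa w(x)$ for some $\kappa>0$ and all $x\in\fA$.
\end{proposition}
\begin{proof}
Put $q=w\circ\Phi$. Then $q(x)\le q(x+\lambda y)$ whenever $x\morth y$ and
$\lambda\in\C$. Call $a,b$ \emph{disjoint} if $ab=ba=a^*b=ab^*=0$, so that
they have orthogonal supports in a faithful representation. Suppose that
$a,b$ are disjoint, $w(a)=w(b)=1$, and $d,d'$ are disjoint from both with
$w(d),w(d')\le1$. Compression to the supports of $a$ and $b$ gives
$a+d\morth b+d'$. With $d'=-d/s$ we obtain
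\begin{equation}\label{eq:corner}
 q(a+d)\le q(a+sb)\qquad(w(d)\le s,\ 0<s\le1).
\end{equation}

\smallskip\noindent\textbf{Step 1: continuity.}
Let $(y_n)$ be any sequence of pairwise disjoint positive elements of norm
one; every infinite-dimensional $C^*$-algebra contains such a sequence. Put
\[
 a_n=(2y_n-1)_+,\qquad h_j=\min(2y_{2j-1},1)+\min(2y_{2j},1).
\]
Let $g_1=h_1$, $g_2=h_2$, $g_3=1-h_1-h_2$. If $\|x\|\le1$, each of the nine
summands $g_ixg_l$ of $x$ is disjoint from $a_{2j-1},a_{2j}$ for some
$j\le3$. By \eqref{eq:corner}, $q$ is bounded on the unit ball. So $\Phi$ is
continuous and real linear. Put $\kappa=\sup\{q(x):w(x)\le1\}>0$.

\smallskip\noindent\textbf{Step 2: disjoint elements.}
Let $a,b,c,d$ be pairwise disjoint with numerical radius one, and let
$0<s\le1$. The relation $a+sb\morth c-b$ and \eqref{eq:corner} give
\[
 q(a+sb)\le q\bigl(a+\tfrac s2(b+c)\bigr)\le q\bigl(a+\tfrac s2d\bigr).
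\]
Iterating, we get $q(a+b)\le q(a)$. Also $q(b)\le q(a+b)$, so by symmetry
$q(a)=q(b)=q(a+b)$. Now let $w(x)\le1$ and $d_j=(1-h_j)x(1-h_j)$.
Applying \eqref{eq:corner} to $\pm d_j$ and the pair $a_{2j-1},a_{2j}$ gives
$q(d_j)\le q(a_2)$. Since $\|x-n^{-1}\sum_{j\le n}d_j\|\le3\|x\|/n$, it
follows that $q(x)\le q(a_2)$. Thus $q(a_2)=\kappa$, and hence
$q(\lambda y_1)=\kappa$ for every $\lambda\in\T$.

\smallskip\noindent\textbf{Step 3: the lower bound.}
Let $w(x)=1$, and choose $\lambda\in\T$ so that $h=\re(\bar\lambda x)$ has $1$
in its spectrum. For $0<\varepsilon<1$, let $\mathfrak D$ be the hereditary
subalgebra generated by $(h-1+\varepsilon)_+$. We may take
$y_1\in\mathfrak D$ in Step~1. This is clear if $\mathfrak D$ is infinite
dimensional. Otherwise take for $y_1$ its unit $p$, and note that
$(1-p)\fA(1-p)$ is infinite dimensional. For $t>0$, choose $\mu_t\in\T$ and
a positive functional $\rho_t$ of norm at most one with
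$\mu_t\rho_t(y_1-t\bar\lambda x)=w(y_1-t\bar\lambda x)$. Then
\[
 \kappa=q(\lambda y_1)\le\kappa w(y_1-t\bar\lambda x)+tq(x)
 \le\kappa-t\kappa\re\mu_t\rho_t(\bar\lambda x)+tq(x).
\]
A cluster point $(\mu,\rho)$ as $t\downarrow0$ has $\mu\rho(y_1)=1$. Hence
$\mu=1$ and $\rho(h)\ge1-\varepsilon$. So $q(x)\ge\kappa(1-\varepsilon)$.
\end{proof}

\section{Maximizing vectors}\label{sec:max}

In Sections~\ref{sec:max}--\ref{sec:proof}, $H$ is infinite dimensional with
unit sphere $\Sp$, and $\Phi:\BH\to\BK$ is a preserver satisfying
\eqref{eq:hyp}. By Proposition~\ref{prop:iso}, we may assume that $\Phi$ is
real linear, $w\circ\Phi=w$, and $w(A_0)=1$. Put
\[
 \Theta_\omega(T)=\re(\bar\omega\Phi(T))\qquad(\omega\in\T).
\]
Fix a conjugation $J$ on $K$. The \emph{normalizations} $\mu\Phi$ and
$\mu J\Phi(\cdot)J$, $\mu\in\T$, satisfy the same assumptions. All
constructions below are transported to them by
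$(\omega,\xi)\mapsto(\mu\omega,\xi)$ and
$(\omega,\xi)\mapsto(\mu\bar\omega,J\xi)$, respectively.

A \emph{support functional} at $S$ is a real-linear functional $f\le w$ with
$f(S)=w(S)$. By separation, every real-linear $f\le w$ on $\BK$ has the form
$f(S)=\varphi(\re\bar zS)$, where $\varphi$ is a state of $C(\T,\BK)$ and $z$
is the coordinate function. Each such state can be written as
\begin{equation}\label{eq:state}
 \varphi(h)=\int\ip{\xi}{h(\omega)\xi}\,dm+\varphi_s(h).
\end{equation}
Here $m$ is a measure on an auxiliary space, $\omega$ is a measurable
$\T$-valued function, $\xi\in L^2(m;K)$, and $\varphi_s\ge0$ vanishes on the
ideal of compact-valued functions. Indeed, the part of the GNS space on which
this ideal is nondegenerate is a tensor product of $K$ with a space $L$.
The function $z$ acts as a unitary on $L$, and the spectral theorem applies.
Positivity of $I-\re\bar zS$ gives the following fact, which we use on $H$
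as well as on $K$:
\begin{equation}\label{eq:normal}
 \begin{gathered}
 \text{if $w(S)=\varphi(\re\bar zS)=1$, then $\re(\bar\omega S)\xi=\xi$ a.e.;}\\
 \text{if moreover $w_e(S)<1$, then $\varphi_s=0$.}
 \end{gathered}
\end{equation}

A \emph{configuration} is a tuple $\bs=((\lambda_j,s_j))_{j=1}^k$ in
$\T\times\Sp$ such that $\lambda_i\ne\pm\lambda_j$ for $i\ne j$ and the matrix
\[
 G=\bigl[\ip{s_i}{s_j}/(1+\bar\lambda_i\lambda_j)\bigr]
\]
is positive definite. These conditions are open, and they make the $s_j$
linearly independent. Let $F=\Span\{s_j\}$. Let $T_\bs$ be the operator
supported on $F$ with $\ip{s_i}{T_\bs s_j}=2\lambda_jG_{ij}$; it depends
continuously on $\bs$. Put
\begin{gather*}
 M_\omega(\bs)=\ker\bigl(I-\Theta_\omega(T_\bs)\bigr),\\
 Y(\lambda,x)=\{T:\re(\bar\lambda T)x=0,\ \ip x{Tx}=0\}.
\end{gather*}
A single pair $(\lambda,x)$ is a configuration, with $T_\bs=\lambda P_x$.

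\begin{lemma}\label{lem:model}
Let $\bs$ be a configuration and let $E\supset F$ have dimension $k+1$.
There are an operator $A$ supported on $E$, with $w(A)=1$, and a polynomial
$x(z)=\sum_{l=0}^kz^lx_l$ whose coefficients form a basis of $E$, such that
\[
 x(\lambda_j)=s_j,\qquad \ker(I-\re\bar zA)=\C x(z)\quad(z\in\T).
\]
Moreover, the following hold.
\begin{enumerate}
\item[(a)] $w(T_\bs)=1$, $T_\bs-\lambda_jP_{s_j}\in Y(\lambda_j,s_j)$, and the
support functionals at $T_\bs$ are the convex combinations of the functionals
$T\mapsto\re\bar\lambda_j\ip{s_j}{Ts_j}$.
\item[(b)] If $\xi\in M_\omega(\bs)$ and $T\in\bigcap_jY(\lambda_j,s_j)$, then
$\Theta_\omega(T)\xi=0$.
\item[(c)] If $\Theta_\omega(A)\xi=\xi$ and $\re(\bar zT)x(z)=0$ for all
$z\in\T$, then $\Theta_\omega(T)\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a basis $(\gamma_j)$ of $\C^k$ with Gram matrix $G$, and a
$\C^k$-valued polynomial $\gamma$ of degree less than $k$ with
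$\gamma(\lambda_j)=\gamma_j$. Its coefficients form a basis of $\C^k$. Hence
the $k+1$ coefficients $x_l$ of $x(z)=(\gamma(z),z\gamma(z))\in\C^{2k}$ are
linearly independent. Since $\ip{x(\lambda_i)}{x(\lambda_j)}=\ip{s_i}{s_j}$,
we may identify their span isometrically with $E$ so that $x(\lambda_j)=s_j$.
Define $A$ on $E$ by $\ip{(u,v)}{A(u',v')}=2\ip u{v'}$. The quadratic form of
$I-\re\bar zA$ at $(u,v)=\sum c_lx_l$ is $\|v-zu\|^2$. It vanishes exactly
when $c_{l+1}=zc_l$ for $l<k$. This proves the first assertion.

We have $T_\bs=P_FAP_F$. So for $v=\sum c_js_j+y$ with $y\perp F$,
\begin{equation}\label{eq:form-s}
 \ip v{(I-\re\bar zT_\bs)v}
 =\Bigl\|\sum c_j(\lambda_j-z)\gamma_j\Bigr\|^2+\|y\|^2.
\end{equation}
Together with \eqref{eq:normal}, this gives (a).

For (b) and (c), observe that if $w(R\pm\varepsilon T)\le1$ and
$\Theta_\omega(R)\xi=\xi$, then both positive operators
$I-\Theta_\omega(R\pm\varepsilon T)$ annihilate $\xi$. Hence
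$\Theta_\omega(T)\xi=0$. In (c) this applies to $R=A$ and small
$\varepsilon$, because $I-\re\bar zA$ is bounded below on $x(z)^\perp$,
uniformly in $z$. In (b), for $i\ne j$ we have
$\ip{s_i}{\re(\bar\lambda_jT)s_j}=\ip{s_i}{\re(\bar\lambda_iT)s_j}=0$. As
$\lambda_i\ne\pm\lambda_j$, we get $P_FTP_F=0$. Also
$\|\re(\bar zT)s_j\|\le|z-\lambda_j|\|T\|$. Thus $|\ip v{\re(\bar zT)v}|$ is
at most a constant times \eqref{eq:form-s}, and we may take $R=T_\bs$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $x_1,\dots,x_n\in\Sp$ be linearly independent, and let
$\lambda_j\in\T$ satisfy $\lambda_i\ne\pm\lambda_j$ for $i\ne j$. For any
$T_1,\dots,T_n\in\BH$ there is $T$ with $T-T_j\in Y(\lambda_j,x_j)$ for all
$j$. In particular, $M_\omega(\lambda_1,x_1)\perp M_\omega(\lambda_2,x_2)$.
\end{lemma}
\begin{proof}
Let $N=\Span\{x_j\}$, and put $\ip{x_j}{Tx_j}=\ip{x_j}{T_jx_j}$. For $i<j$,
the equations $\ip{x_i}{\re(\bar\lambda_l(T-T_l))x_j}=0$, $l\in\{i,j\}$, form
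a nonsingular system for $\ip{x_i}{Tx_j}$ and $\ip{x_i}{T^*x_j}$. This
defines $P_NTP_N$. Complete the definition by $T|_{N^\perp}=0$ and
$P_{N^\perp}Tx_j=2\lambda_jP_{N^\perp}\re(\bar\lambda_jT_j)x_j$.
For the last assertion take $T_1=\lambda_1P_{x_1}$ and $T_2=0$. By
Lemma~\ref{lem:model}(b), $\Theta_\omega(T)$ acts as $1$ and as $0$ on the two
spaces.
\end{proof}

We now use \eqref{eq:hyp}. The set
\[
 \cU=\{(\lambda,x)\in\T\times\Sp:\re\bar\lambda\ip x{A_0x}>w_e(\Phi(A_0))\}
\]
is open and nonempty. We shall apply Fort's theorem~\cite{F}: an upper
semicontinuous map from a metric space to the compact subsets of a metric
space is lower semicontinuous at every point of a residual set. Empty values
are handled by adjoining an isolated point.

\begin{lemma}\label{lem:compact}
For configurations in $\cU^k$, the following hold.
\begin{enumerate}
\item[(a)] $w_e(\Phi(T_\bs))<1$, so that $I-\Theta_\omega(T_\bs)$ is Fredholm.
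If $\bs^n\to\bs$ and $\xi_n\in M_{\omega_n}(\bs^n)$ are unit vectors, then a
subsequence of $(\omega_n,\xi_n)$ converges to a pair $(\omega,\xi)$ with
$\xi\in M_\omega(\bs)$.
\item[(b)] For $\bs$ in a residual set,
$M_{\lambda_j}(\bs)\subseteq M_{\lambda_j}(\lambda_j,s_j)$ for all $j$.
\item[(c)] For $(\lambda,x)$ in a nonempty open subset of $\cU$, only finitely
many of the spaces $M_\omega(\lambda,x)$ are nonzero, and their sum is direct.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $w_e(\Phi(T_\bs))=1$. Then some support functional $f$ at
$\Phi(T_\bs)$ vanishes on the compact operators. Lemma~\ref{lem:model}(a),
applied to $f\circ\Phi$, gives $f(\Phi(A_0))>w_e(\Phi(A_0))$, which is
impossible. If $\omega_n\to\omega$, then
$(I-\Theta_\omega(T_\bs))\xi_n\to0$, and the Fredholm property gives a
convergent subsequence.

(b) By (a), Fort's theorem applies to the map sending $\bs$ to the unit
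sphere of $M_{\lambda_j}(\bs)$. Let $\bs$ be a point of lower semicontinuity,
and let $\xi\in M_{\lambda_j}(\bs)$ be a unit vector. Perturb all pairs of
$\bs$ except the $j$th to obtain $\bs'$, in such a way that
Lemma~\ref{lem:interp} applies to the $2k-1$ pairs involved. Choose $T$ with
\[
 T-T_\bs\in Y(\lambda_l,s_l),\qquad T-\lambda_jP_{s_j}\in Y(\lambda_l',s_l')
 \qquad(1\le l\le k).
\]
For $l=j$ these two conditions agree, by Lemma~\ref{lem:model}(a). For
$\xi'\in M_{\lambda_j}(\bs')$, Lemma~\ref{lem:model}(b) gives
\[
 \ip{\xi'}\xi=\ip{\xi'}{\Theta_{\lambda_j}(T)\xi}
 =\ip{\xi'}{\Theta_{\lambda_j}(\lambda_jP_{s_j})\xi}.
\]
Let $\bs'\to\bs$ and $\xi'\to\xi$. As
$I-\Theta_{\lambda_j}(\lambda_jP_{s_j})\ge0$, this operator annihilates $\xi$.

(c) By (a), the set where $M_1(\lambda,x)=\{0\}$ is open. If it were empty,
Lemma~\ref{lem:interp} would give an orthonormal sequence
$\xi_n\in M_1(\lambda_n,x_n)$ with $(\lambda_n,x_n)$ convergent in $\cU$,
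contrary to (a). Take $(\lambda,x)$ in this set and put $S=\Phi(\lambda P_x)$.
The analytic Fredholm theorem, applied to $I-(z^{-1}S+zS^*)/2$ near $\T$,
gives finiteness. By Ando's theorem~\cite{An}, the inequality $w(S)\le1$
yields $S=2Y^*X$ with $X^*X+Y^*Y=I$. Thus
$I-\re\bar\omega S=(X-\omega Y)^*(X-\omega Y)$, and $X-Y$ has a left inverse
$Z$. Then $ZY$ acts on $M_\omega(\lambda,x)$ as the scalar $(\omega-1)^{-1}$,
so the sum is direct.
\end{proof}

\section{Lifts of unit vectors}\label{sec:lifts}

Let $c\in\T$. A unit vector $\zeta\in K$ is a \emph{$c$-lift} of $x\in\Sp$ if
$\ip\zeta{\Phi(T)\zeta}=c\ip x{Tx}$ for all $T$, and a \emph{conjugate
$c$-lift} if $\ip\zeta{\Phi(T)\zeta}=c\overline{\ip x{Tx}}$ for all $T$. By
Lemma~\ref{lem:model}(a), it suffices to check either identity for
$T\in\T P_x$. A \emph{lift} is a $1$-lift. In the two cases above, $\zeta$ is
a lift for $\bar c\Phi$, or $J\zeta$ is a lift for $cJ\Phi(\cdot)J$.

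\begin{lemma}\label{lem:lift}
Let $\zeta$ be a lift of $x$. Then $T\mapsto\Phi(T)\zeta$ is linear and
$T\mapsto\Phi(T)^*\zeta$ is conjugate linear. Both maps vanish on operators
supported on $x^\perp$. Moreover, $\Phi(P_x)\zeta+\Phi(P_x)^*\zeta=2\zeta$, and
for $y\perp x$,
\[
 W_1y:=\Phi(y\otimes x)\zeta=\Phi(x\otimes y)^*\zeta,\qquad
 W_2y:=\Phi(y\otimes x)^*\zeta=\Phi(x\otimes y)\zeta.
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_1+\Phi_2$ with $\Phi_1$ linear and $\Phi_2$ conjugate linear.
We have $\zeta\in M_\lambda(\lambda,x)$ for every $\lambda\in\T$. So for real
$t$ and $T\in tP_x+Y(1,x)$, Lemma~\ref{lem:model}(b) gives
\[
 \Phi_1(T)\zeta+\Phi_1(T)^*\zeta+\bar\lambda^2\Phi_2(T)\zeta
 +\lambda^2\Phi_2(T)^*\zeta=2t\zeta\qquad(\lambda\in\T).
\]
Hence $\Phi_2(T)\zeta=\Phi_2(T)^*\zeta=0$ for these $T$, whose complex span is
$\BH$. For the remaining assertions take $T=P_x$; then $T=D$ and $T=iD$ with
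$D$ supported on $x^\perp$; and finally $T=y\otimes x-x\otimes y$, for $y$ and
for $iy$.
\end{proof}

The lift $\zeta$ is \emph{exact} if $W_2=0$. In that case extend $W_1$ to a
linear map $W:H\to K$ by $Wx=\zeta$, and put $\delta=\Phi(P_x)\zeta-\zeta$. Then
\begin{equation}\label{eq:exact}
 \Phi(T)\zeta=WTx+\ip x{Tx}\delta,\qquad
 \Phi(T)^*\zeta=WT^*x-\overline{\ip x{Tx}}\,\delta.
\end{equation}
A lift $\zeta$ of $x$ is \emph{regular} if, for each dense open
$O\subseteq\Sp$, there are $x_n\in O$ and exact lifts $\zeta_n$ of $x_n$ with
$x_n\to x$ and $\zeta_n\to\zeta$.

A unit vector $\xi\in K$ is \emph{$C$-small} if
$\sum_n\|\Phi(e_n\otimes p)^*\xi\|^2\le C$ for every orthonormal sequence
$(e_n)$ in $H$ and every $p\in\Sp$. This is a closed condition on $\xi$. We
call $\xi$ \emph{small} if it is $C$-small for some $C$. Averaging over signs
in $\sum\pm\mu P_{e_n}$ shows that every unit vector $\xi$ satisfies
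\begin{equation}\label{eq:signs}
 \sum_n\|\Phi(\mu P_{e_n})\xi\|^2\le4,\qquad
 \sum_n\|\Phi(\mu P_{e_n})^*\xi\|^2\le4\qquad(\mu\in\T).
\end{equation}
Small vectors arise from the usual maximal-rank argument for spaces of
operators.

\begin{lemma}\label{lem:generic}
Let $M\subset K$ and $E\subset H$ be finite dimensional, let $B\in\BH$, and let
$\mathcal X$ be the space of finite-rank operators with range in $E^\perp$.
For $X$ in a dense open subset of $\mathcal X$, every unit vector $\xi\in M$
with $\Phi(B+X)^*\xi=0$ is small.
\end{lemma}
\begin{proof}
The operator $L_X=\Phi(B+X)^*|_M$ is a real-affine function of $X$, so it has
maximal rank on a dense open set. Take $X$ in this set and a unit vector
$\xi\in\ker L_X$. For $X'\in\mathcal X$, the vector $\Phi(X')^*\xi$ lies in the
range of $L_X$; otherwise $L_{X+tX'}$ would have larger rank for small
$t\ne0$. Thus, for $p\in\Sp$, the real-linear map
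$y\mapsto\Phi(y\otimes p)^*\xi$ has norm at most $2$ and real rank at most
$2(\dim M+\dim E)$. Its Hilbert--Schmidt norm is therefore bounded
independently of $p$.
\end{proof}

\begin{proposition}\label{prop:lift}
There is a residual set $\cG\subseteq\cU$, the same for all normalizations,
with the following property. If $(\lambda,x)\in\cG$ and
$\xi\in M_\omega(\lambda,x)$ is small, then $\xi$ is an
$(\omega/\lambda)$-lift or a conjugate $(\omega\lambda)$-lift of $x$. If it is
a lift, it is regular.
\end{proposition}
\begin{proof}
For a positive integer $C$, let $\Gamma_C(\lambda,x)$ be the set of pairs
$(\omega,\xi)$ such that $\xi\in M_\omega(\lambda,x)$ is $C$-small. By
Lemma~\ref{lem:compact}(a), $\Gamma_C$ is compact valued and upper
semicontinuous on $\cU$. Let $\cG$ be the residual set where all $\Gamma_C$
are lower semicontinuous. Fix $(\lambda,x)\in\cG$ and
$(\omega,\xi)\in\Gamma_C(\lambda,x)$.

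\smallskip\noindent\textbf{Step 1: reduction to $3\times3$ matrices.}
Take an orthonormal sequence $(e_n)$ in $x^\perp$. For small $t>0$, put
$\lambda'=e^{it}\lambda$ and $x_n=x\cos t+e_n\sin t$. Choose
$(\omega_n,\xi_n)\in\Gamma_C(\lambda,x_n)$ and
$(\omega_n',\xi_n')\in\Gamma_C(\lambda',x_n)$ within $\varepsilon(t)$ of
$(\omega,\xi)$, where $\varepsilon(t)$ is independent of $n$ and tends to $0$
with $t$.

Keep $t$ fixed. Using $C$-smallness and \eqref{eq:signs}, average over the
pairs $l\ne n$ in $\{1,\dots,N\}$ and let $N\to\infty$. This gives a sequence
of pairs $l\ne n$ along which
\[
 \Phi(e_n\otimes p)^*\xi_l\to0,\qquad \Phi(e_l\otimes p)^*\xi_n'\to0,
\]
uniformly for unit vectors $p\in\Span\{x,e_l,e_n\}$. Identify $(x,e_l,e_n)$
with the standard basis $(f_0,f_1,f_2)$ of $\C^3$. Along a subsequence, the
limits
\begin{gather*}
 g(T)=\lim\ip{\xi_n'}{\Phi(T)\xi_l},\qquad
 g'(T)=\lim\ip{\xi_n'}{\Phi(T)^*\xi_l}\qquad(T\in M_3(\C)),\\
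 \sigma=\lim\ip{\xi_n'}{\xi_l},\qquad\nu=\lim\omega_l,\qquad\nu'=\lim\omega_n'
\end{gather*}
exist. The real-linear maps $g,g'$ satisfy
\begin{equation}\label{eq:rows}
 g(f_1\otimes p)=0,\qquad g'(f_2\otimes p)=0\qquad(p\in\C^3).
\end{equation}
Put $u=f_0\cos t+f_1\sin t$, $u'=f_0\cos t+f_2\sin t$, and
\[
 L=\bar\nu g+\nu g',\qquad L'=\bar\nu'g+\nu'g'.
\]
By Lemma~\ref{lem:model}(b), $L$ vanishes on $Y(\lambda,u)$ and $L'$ vanishes
on $Y(\lambda',u')$. Also $L(\lambda P_u)=2\sigma$.

\smallskip\noindent\textbf{Step 2: the two types.}
Write $a_T=\ip{u'}{Tu}$ and $b_T=\ip{u'}{T^*u}$. The operators in
$Z=\{f_2\otimes p:p\perp u\}$ are supported on $u^\perp$. So $L$ and $g'$
vanish on $Z$, and hence so does $L'$. The spaces $Z$ and $Y(\lambda',u')$
have real dimensions $4$ and $12$ and meet only in $0$. Both lie in the
$16$-dimensional kernel of $T\mapsto\bar\lambda'a_T+\lambda'b_T$, so $L'$
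vanishes on that kernel. The same argument applies to $L$. Hence there are
real-linear maps $\psi,\psi':\C\to\C$ with
\[
 L(T)=\psi(\bar\lambda a_T+\lambda b_T),\qquad
 L'(T)=\psi'(\bar\lambda'a_T+\lambda'b_T),\qquad \psi(\cos^2t)=\sigma.
\]
For $T=f_2\otimes p$ we have $b_T=0$, $a_T$ is arbitrary, and
$\nu L(T)=\nu'L'(T)$ by \eqref{eq:rows}. For $T=f_1\otimes p$ we have $a_T=0$,
$b_T$ is arbitrary, and $\bar\nu L(T)=\bar\nu'L'(T)$. With $\tau=\nu'/\nu$,
these identities read
\[
 \psi'(v)=\tau^{-1}\psi(e^{it}v)=\tau\psi(e^{-it}v)\qquad(v\in\C).
\]
Writing $\psi(v)=\alpha v+\beta\bar v$, we get
$\alpha(e^{2it}-\tau^2)=\beta(e^{-2it}-\tau^2)=0$. For small $t$, both
$\sigma$ and $\tau$ are close to $1$. So either $\beta=0$ and $\tau=e^{it}$, or
$\alpha=0$ and $\tau=e^{-it}$. In both cases $\psi'=\psi$ and
$\nu'\ne\pm\nu$. Solving for $g$ gives $g(T)=(\nu/\lambda)\alpha a_T$ or
$g(T)=\nu\lambda\beta\,\overline{a_T}$, respectively. In particular,
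\[
 g(\mu P_{f_0})=(\nu/\lambda)\sigma\mu\quad(\mu\in\T)\qquad\text{or}\qquad
 g(\mu P_{f_0})=\nu\lambda\sigma\bar\mu\quad(\mu\in\T).
\]
As $t\downarrow0$, we have $g(\mu P_{f_0})\to\ip\xi{\Phi(\mu P_x)\xi}$,
$\sigma\to1$, and $\nu\to\omega$. This proves the first assertion.

\smallskip\noindent\textbf{Step 3: approximation.}
From now on let $\xi$ be a lift, so that $\omega=\lambda$. Let
$(\lambda_n,x_n)\in\cG$ be any sequence tending to $(\lambda,x)$ with
$x_n\notin\C x$. By lower semicontinuity and Step~2, there are small
$c_n$-lifts or conjugate $c_n$-lifts $\xi_n$ of $x_n$ with $\xi_n\to\xi$.
Evaluation at $I$ and $iI$ shows that $c_n\to1$ and that the $\xi_n$ are
eventually $c_n$-lifts. Then $\xi_n\in M_\lambda(\lambda/c_n,x_n)$. Since
$\ip{\xi_n}\xi\to1$, Lemma~\ref{lem:interp} forces $c_n=1$ for large $n$.

\smallskip\noindent\textbf{Step 4: exactness.}
Put $\Theta(T)=\Theta_\lambda(\lambda T)$ and $Q=I-\Theta(P_x)$. Then $Q$ is
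positive and Fredholm. Let $Q^+$ be its inverse on $(\ker Q)^\perp$, extended
by zero. Take orthonormal $y,y'\perp x$, and in Step~3 arrange that
$x_n=x+t_ny+o(t_n)$ with $t_n\downarrow0$. By Lemma~\ref{lem:lift},
\[
 Q\xi_n=\Theta(P_{x_n}-P_x)\xi_n=t_n(W_1y+W_2y)+o(t_n).
\]
Hence $\xi_n=\eta_n+t_nQ^+(W_1y+W_2y)+o(t_n)$ with $\eta_n\in\ker Q$. Put
$D=y\otimes y'+y'\otimes y$ and
\[
 D_n=(I-P_{x_n})D(I-P_{x_n})=D-t_n(x\otimes y'+y'\otimes x)+o(t_n).
\]
By Lemma~\ref{lem:model}(b), $\Theta(D_n)\xi_n=0$ and $\Theta(D)\eta_n=0$. The
first-order terms give
\[
 \Theta(D)Q^+(W_1y+W_2y)=W_1y'+W_2y'.
\]
Replacing $(y,y')$ by $(iy,iy')$ leaves $D$ unchanged. As $W_1$ is linear and
$W_2$ is conjugate linear, we get $\Theta(D)Q^+W_2y=W_2y'$. Thus
$\|W_2y'\|\le\|Q^+\|\|W_2y\|$. Let $y$ run through an orthonormal sequence.
Smallness gives $W_2y\to0$, so $W_2y'=0$ and $\xi$ is exact.

This conclusion applies equally to the lifts $\xi_n$ of Step~3. Since $\cG$ is
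dense in $\cU$, the $x_n$ there can be taken in any given dense open set.
Hence $\xi$ is regular.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a state $\varphi$ of $C(\T,\BK)$, put
$f_\varphi(T)=\varphi(\re\bar z\Phi(T))$. Let $A,B\in\BH$ with $w(A)=1$. We
call $\varphi$ a \emph{witness} for $(A,B)$ if $f_\varphi(A)=1$,
$f_\varphi(B)=0$, and $\varphi(\bar z\Phi(B)X)=0$ for all compact $X$. In the
notation of \eqref{eq:state}, we then have $\Theta_\omega(A)\xi=\xi$ a.e., and
\begin{equation}\label{eq:witness}
 \int\bar\omega\ip\xi{\Phi(B)\chi}\ip\eta\xi\,dm=0\qquad(\chi,\eta\in K).
\end{equation}

\begin{lemma}\label{lem:witness}
If $A,B$ have finite rank, $w(A)=1$, and $A\sorth B$, then $(A,B)$ has a
witness.
\end{lemma}
\begin{proof}
Take an orthonormal sequence $(e_n)$ orthogonal to a finite-dimensional
subspace supporting $A$ and $B$. Put $B_n=B+(1+w(B))P_{e_n}$. Compression to
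that subspace and to $\C e_n$ gives $A\morth B_n$. Hence
$\Phi(A)\sorth\Phi(B_n)$. By the Hahn--Banach theorem, there is a state
$\varphi_n$ with $f_{\varphi_n}(A)=1$ and $\varphi_n(\bar z\Phi(B_n)X)=0$ for
all $X\in\BK$. Since $w(A\pm P_{e_n})=1$, we have $f_{\varphi_n}(P_{e_n})=0$,
and so $f_{\varphi_n}(B)=0$. By \eqref{eq:signs}, $\Phi(P_{e_n})\to0$ strongly.
Any weak$^*$ cluster point of $(\varphi_n)$ is therefore a witness.
\end{proof}

Fix a configuration $\bs\in\cU^k$ with $k\ge2$, and take $E$, $A$, $x(z)$ as
in Lemma~\ref{lem:model}. For a polynomial $q$ of degree at most $k$, define
$[q]\in E$ by $\ip{[q]}{x(z)}=q(z)$. Put
\[
 p(z)=\prod_j(z-\lambda_j),\qquad\tilde p=kp-zp'.
\]
Then $\deg\tilde p<k$, and $\re(\tilde p\,\bar p)=k|p|^2/2$ on $\T$. Let $r$ be
the polynomial of degree less than $k$ with
$r(\lambda_j)=1/\overline{\lambda_jp'(\lambda_j)}$, and put
$p_\varepsilon=p+\varepsilon r$. The zeros of $p_\varepsilon$ are
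$\lambda_j(1-\varepsilon|p'(\lambda_j)|^{-2})+O(\varepsilon^2)$. For small
$\varepsilon>0$ they lie in the open unit disc.

Given $\beta>0$ and a finite-rank operator $X$ with range in $E^\perp$, set
\[
 B_\varepsilon=\beta\,[p_\varepsilon]\otimes[z\tilde p]+X.
\]
We claim that $A\sorth B_\varepsilon$ for small $\varepsilon>0$. Consider the
functional
\[
 T\longmapsto\int_\T\bar z\ip{x(z)}{Tx(z)}\,|p_\varepsilon(z)|^{-2}\,|dz|,
\]
built from a Bernstein--Szeg\H o weight. After normalization it is dominated
by $w$ and equals $1$ at $A$. It vanishes on $B_\varepsilon\BH$, because
$\int_\T z^{l-1}p_\varepsilon(z)^{-1}|dz|=0$ for $0\le l\le k$. This proves the
claim.

By Lemma~\ref{lem:witness}, the pairs $(A,B_\varepsilon)$ have witnesses. A
weak$^*$ cluster point of such witnesses as $\varepsilon\downarrow0$ will be
called a \emph{limit witness}. It is a witness for $(A,B_0)$.

\begin{lemma}\label{lem:balance}
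Let $\varphi$ be a limit witness, written as in \eqref{eq:state}.
\begin{enumerate}
\item[(a)] $f_\varphi$ is a support functional at $T_\bs$. Hence $\varphi_s=0$
and $\xi\in M_\omega(\bs)$ a.e.
\item[(b)] For each regular lift $\zeta$ of a vector $s$, there is
$\alpha_\zeta\in L^2(m)$, vanishing a.e.\ where
$\omega\notin\{\lambda_1,\dots,\lambda_k\}$, such that
\begin{equation}\label{eq:pairing}
 \ip\xi{\Phi(T)\zeta}=\alpha_\zeta\ip{x(\omega)}{Ts}\quad(T\in\BH),\qquad
 \ip\xi\zeta=\alpha_\zeta\ip{x(\omega)}s.
\end{equation}
\item[(c)] For regular lifts $\zeta,\zeta'$, the integral
$\int_{\{\omega=\lambda_j\}}\alpha_\zeta\overline{\alpha_{\zeta'}}\,dm$ does not
depend on $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:normal} on $H$, the support functional $f_\varphi$ at $A$ is an
average of the functionals $\re\bar z\ip{x(z)}{\cdot\,x(z)}/\|x(z)\|^2$. Their
values at $B_0$ are positive multiples of $|p(z)|^2$. As $f_\varphi(B_0)=0$, the
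average is carried by the points $\lambda_j$. Now (a) follows from
\eqref{eq:normal} and Lemma~\ref{lem:compact}(a).

\smallskip\noindent\textbf{Step 1: the pairing formula.}
Let $O$ be the dense open set of those $s\in\Sp\setminus E$ for which
$\ip s{[z\tilde p]}\ne0$ and $\ip s{x(z)}\ne0$ for all $z\in\T$. Let $\zeta$ be
an exact lift of $s\in O$. Let $\omega\in\T$ and $\xi\in K$ satisfy
$\Theta_\omega(A)\xi=\xi$. With $W,\delta$ as in \eqref{eq:exact}, put
$\psi=W^*\xi$, $d=\ip\xi\delta$, and $s^\perp=P_{E^\perp}s\ne0$. Then
\begin{equation}\label{eq:herm}
 \ip\xi{\Theta_\omega(T)\zeta}
 =\ip\psi{\re(\bar\omega T)s}+id\,\im(\bar\omega\ip s{Ts}).
\end{equation}
By Lemma~\ref{lem:model}(c), this vanishes whenever $\re(\bar zT)x(z)=0$ on
$\T$.

Taking $T=i\omega\,s^\perp\otimes s^\perp$ gives $d=0$. Taking $T=\omega D$, with
$D$ self-adjoint and supported on $E^\perp$, gives $\psi\in E$. Next take
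\[
 T=s^\perp\otimes[z^2h]-[h]\otimes s^\perp,\qquad\deg h\le k-2.
\]
This is allowed, since $Tx(z)=z^2h(z)s^\perp$ and $T^*x(z)=-h(z)s^\perp$. It
gives $\psi\perp[(z^2-\omega^2)h]$. These vectors fill the orthogonal complement
of $\{x(\omega),x(-\omega)\}$ in $E$. So
$\psi=\bar\alpha x(\omega)+\bar\alpha'x(-\omega)$ for some scalars
$\alpha,\alpha'$. Finally, \eqref{eq:herm} with $T=A$ gives
\[
 0=\ip\psi{(I-\re\bar\omega A)s}=2\alpha'\ip{x(-\omega)}s.
\]
Thus $\alpha'=0$, and \eqref{eq:exact} yields \eqref{eq:pairing} with
\begin{equation}\label{eq:alpha}
 \alpha_\zeta=\|x(\omega)\|^{-2}\ip\xi{\Phi(x(\omega)\otimes s)\zeta}.
\end{equation}
By approximation, \eqref{eq:pairing} and \eqref{eq:alpha} hold for all regular
lifts.

\smallskip\noindent\textbf{Step 2: moment identities.}
Consider any witness for $(A,B_\varepsilon)$, where $\varepsilon\ge0$. For an
exact lift $\zeta$ of $s\in O$, put $\chi=\zeta$ in \eqref{eq:witness} and cancel
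$\beta\ip{[z\tilde p]}s$. This gives
\[
 \int\bar\omega\,\overline{p_\varepsilon(\omega)}\,\alpha_\zeta\ip\eta\xi\,dm=0.
\]
By \eqref{eq:alpha}, the identity extends to regular lifts $\zeta$. Let $\zeta'$
be a regular lift of $s'$, let $\deg q<k$, and take
$\eta=\Phi([zq]\otimes s')\zeta'$. We obtain
$\int(q\bar p_\varepsilon)(\omega)\,\alpha_\zeta\overline{\alpha_{\zeta'}}\,dm=0$.
Interchange $\zeta$ and $\zeta'$, conjugate, and add. The result is
\begin{equation}\label{eq:moment}
 \int\re(q\bar p_\varepsilon)(\omega)\,\alpha_\zeta\overline{\alpha_{\zeta'}}\,dm=0
 \qquad(\deg q<k).
\end{equation}
The case $\varepsilon=0$, $q=\tilde p$, $\zeta'=\zeta$ completes the proof of (b).

For (c), let $i\ne j$ and take
\[
 q(z)=p(z)\Bigl(\frac{z+\lambda_i}{z-\lambda_i}-\frac{z+\lambda_j}{z-\lambda_j}\Bigr).
\]
Then $\deg q<k$ and $\re(q\bar p)=0$ on $\T$. For $\varepsilon>0$,
\eqref{eq:moment} therefore gives
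\[
 \int\re(q\bar r)(\omega)\,\alpha_\zeta\overline{\alpha_{\zeta'}}\,dm=0.
\]
By \eqref{eq:alpha}, the left side is the value of the witness at a
compact-valued continuous function that does not depend on $\varepsilon$. So
the identity also holds for the limit witness. At the points $\lambda_l$, the
function $\re(q\bar r)$ equals $2$ for $l=i$, $-2$ for $l=j$, and $0$ otherwise.
In view of (b), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:form} holds, then $w(\Phi(A))=|c|w(A)$. Compression to $VH$ shows
that $A\sorth B$ implies $\Phi(A)\sorth\Phi(B)$.

For necessity, keep the notation of Section~\ref{sec:max}. Fix
$(\lambda_0,x_0)\in\cG$ in the open set of Lemma~\ref{lem:compact}(c). Let $M$
be the finite-dimensional sum of the spaces $M_\omega(\lambda_0,x_0)$. Let
$\mathcal N$ be the finite set of normalizations $(\lambda_0/\omega)\Phi$ and
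$\lambda_0\omega J\Phi(\cdot)J$ with $M_\omega(\lambda_0,x_0)\ne\{0\}$. In
Steps 1 and 2 we prove the following.

\smallskip\noindent\emph{Claim.} Let $F_*\ni x_0$ be a subspace of finite
dimension $k\ge2$. There are subspaces $F$ with $\|P_F-P_{F_*}\|$ arbitrarily
small and linear isometries $V_F:F\to K$ such that, for some member of
$\mathcal N$, $V_Fs$ is a lift of $s$ for every unit vector $s\in F$.

\smallskip\noindent\textbf{Step 1: a witness that meets a regular lift.}
Take a unit vector $e\perp F_*$. By Lemma~\ref{lem:generic}, choose a
finite-rank $B_*$ with range orthogonal to $F_*+\C e$ such that all unit
vectors in $M\cap\ker\Phi(B_*)^*$ are small.

A basis of $F_*$ consisting of unit vectors near $x_0$ forms a configuration,
once the $\lambda_j$ are distinct and sufficiently near $\lambda_0$. By Baire's
theorem we may therefore choose configurations $\bs^n\in\cG^k$, with spans
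$F^n$, such that all pairs of $\bs^n$ tend to $(\lambda_0,x_0)$,
$P_{F^n}\to P_{F_*}$ in norm, and the inclusions of
Lemma~\ref{lem:compact}(b) hold for every member of $\mathcal N$.

Carry out the construction preceding Lemma~\ref{lem:balance} for $\bs^n$ and
$E^n=F^n+\C e$. Choose $\beta$ and $X$ there so that the resulting operators
$B_0^n$ tend to $B_*$. By Lemma~\ref{lem:generic}, we may also require, for
every member of $\mathcal N$ and every $j$, that
\begin{equation}\label{eq:choice}
 \text{all unit vectors in }
 M_{\lambda_j^n}(\lambda_j^n,s_j^n)\cap\ker\Phi(B_0^n)^*\text{ are small.}
\end{equation}
Let $\varphi_n$ be corresponding limit witnesses, and let $\varphi_*$ be a
cluster point of $(\varphi_n)$. By Lemmas~\ref{lem:balance}(a)
and~\ref{lem:model}(a), $f_{\varphi_*}(T)=\re\bar\lambda_0\ip{x_0}{Tx_0}$. So
$\varphi_*$ is a witness for $(\lambda_0P_{x_0},B_*)$. By \eqref{eq:normal}, it
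has no singular part, and $\xi\in M_\omega(\lambda_0,x_0)$ a.e.

For some $\omega_0$, the positive operator
$\rho=\int_{\{\omega=\omega_0\}}\xi\otimes\xi\,dm$ on
$M_{\omega_0}(\lambda_0,x_0)$ is nonzero. The sum defining $M$ is direct. So in
\eqref{eq:witness} we can prescribe $\ip\eta\cdot$ freely on this summand and
make it zero on the others. It follows that $\Phi(B_*)^*\rho=0$. Let $\zeta_0$
be a unit eigenvector of $\rho$ for a positive eigenvalue. Then $\zeta_0$ is
small and $\varphi_*(P_{\zeta_0})>0$. By Proposition~\ref{prop:lift}, after
passing to a member of $\mathcal N$ we may assume that $\zeta_0$ is a regular
lift of $x_0$.

Fix a large $n$ with $\varphi_n(P_{\zeta_0})>0$, and drop the index $n$. We have
$\ip{s_i}{s_j}\ne0$ for all $i,j$, as these vectors are near $x_0$.

\smallskip\noindent\textbf{Step 2: equality of Gram matrices.}
Apply Lemma~\ref{lem:balance} to $\varphi=\varphi_n$, and put
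\[
 v_j=\int_{\{\omega=\lambda_j\}}\alpha_{\zeta_0}\,\xi\,dm,\qquad
 \varrho(\zeta)=\int_{\{\omega=\lambda_j\}}\alpha_\zeta\overline{\alpha_{\zeta_0}}\,dm.
\]
The number $\varrho(\zeta)$ does not depend on $j$. For every regular lift
$\zeta$ of a vector $s$, \eqref{eq:pairing} gives
\begin{equation}\label{eq:vj}
 \ip{v_j}{\Phi(T)\zeta}=\varrho(\zeta)\ip{s_j}{Ts},\qquad
 \ip{v_j}\zeta=\varrho(\zeta)\ip{s_j}s.
\end{equation}
Since $\int|\ip\xi{\zeta_0}|^2dm=\varphi(P_{\zeta_0})>0$, we have
$\varrho(\zeta_0)>0$. Hence $v_j\ne0$. Moreover,
$v_j\in M_{\lambda_j}(\bs)\subseteq M_{\lambda_j}(\lambda_j,s_j)$.

Choose $y$ with $\ip y{s_j}=1$ and $\ip y{s_l}=0$ for $l\ne j$, and put
$\eta=\Phi(y\otimes x_0)\zeta_0$. By Lemma~\ref{lem:balance}(b), $\ip\eta\xi$
equals $\overline{\alpha_{\zeta_0}}$ on $\{\omega=\lambda_j\}$ and vanishes
elsewhere. So \eqref{eq:witness} gives $\Phi(B_0)^*v_j=0$. By \eqref{eq:choice},
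$\zeta_j=v_j/\|v_j\|$ is small.

By Proposition~\ref{prop:lift}, $\zeta_j$ is a regular lift or a conjugate
$\lambda_j^2$-lift of $s_j$. In the second case, Lemma~\ref{lem:lift}, applied
to a normalization, makes $T\mapsto\ip{\Phi(T)^*v_j}{\zeta_0}$ conjugate linear.
But by \eqref{eq:vj} this functional is linear and nonzero. So $\zeta_j$ is a
regular lift.

We may therefore take $\zeta=\zeta_i$ in \eqref{eq:vj}. This gives constants
$\varrho_i$ with
\[
 \ip{v_j}{\Phi(T)v_i}=\varrho_i\ip{s_j}{Ts_i},\qquad
 \ip{v_j}{v_i}=\varrho_i\ip{s_j}{s_i}.
\]
The case $j=i$ shows that $\varrho_i=\|v_i\|^2>0$. Hermitian symmetry then gives
$\varrho_i=\varrho_j$ for all $i,j$. Thus $V_Fs_j=v_j/\sqrt{\varrho_1}$ defines
the isometry required in the Claim.

\smallskip\noindent\textbf{Step 3: passage to the limit.}
The Claim provides a net of isometries $V_F$ with $P_F\to I$ strongly. Since
$\mathcal N$ is finite, we may pass to a universal subnet on which the
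normalization is constant, and replace $\Phi$ by it. If $(\lambda_0,x)\in\cU$,
then
\[
 \bigl(I-\Theta_{\lambda_0}(\lambda_0P_x)\bigr)V_FP_Fx\to0.
\]
The operator in parentheses is Fredholm, so $V_FP_Fx$ converges in norm. These
vectors $x$ span $H$. Hence $V_FP_F$ converges strongly to a linear isometry
$V:H\to K$, and $Vx$ is a lift of $x$ for every $x\in\Sp$.

\smallskip\noindent\textbf{Step 4: the range of $V$ is reducing.}
We use Lemma~\ref{lem:lift}. For $y\in\Sp$, we have $\Phi(P_y)Vx=0$ when
$x\perp y$, and $\Phi(P_y)Vy=\Phi(I)Vy$. Thus $\Phi(P_y)V=\Phi(I)VP_y$. Given
$x$, each $T$ is a linear combination of rank-one projections plus an operator
supported on $x^\perp$. Hence $\Phi(T)V=\Phi(I)VT$. In the same way,
$\Phi(T)^*V=\Phi(I)^*VT^*$.

For orthonormal $x,y$, the identity $\Phi(y\otimes x)Vx=\Phi(x\otimes y)^*Vx$ now
reads $\Phi(I)Vy=\Phi(I)^*Vy$. The sum of these two vectors is $2Vy$. So
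$\Phi(T)V=VT$ and $\Phi(T)^*V=VT^*$, that is, $\Phi(T)=VTV^*\oplus\Psi(T)$.
Clearly $w(\Psi(T))\le w(\Phi(T))=w(T)$. Undoing the normalization, which may
replace $V$ by $JV$, and restoring the factor $\kappa$ gives \eqref{eq:form}.
\end{proof}

\section{The \texorpdfstring{$C^*$}{C*}-algebra case}\label{sec:cstar}

We use the following theorem of Bai and Hou~\cite[Theorem~$1'$]{BH}; see
also~\cite{LS} for matrices. A real-linear bijection of $\BH$ preserving $w$
has the form $T\mapsto\mu UTU^*$ or $T\mapsto\mu UT^*U^*$, with $\mu\in\T$ and
$U$ unitary or antiunitary. Complex-linear surjective isometries for $w$ on
$C^*$-algebras were described by Chan~\cite{C}.

\begin{proof}[Proof of Theorem~\ref{thm:cstar}]
Let $\pi:\fA\to\fB$ be a real-linear $*$-isomorphism. The map
$b\mapsto\pi(i\pi^{-1}(b))$ is multiplication by a central multiplier with
square $-1$. So $\sigma\pi$ is linear or conjugate linear for each irreducible
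representation $\sigma$ of $\fB$. It follows that $\pi$ preserves $w$. So does
multiplication by a central unitary, and sufficiency follows.

Conversely, by Proposition~\ref{prop:iso} we may assume that $\Phi$ is a
real-linear bijection with $w\circ\Phi=w$.

\smallskip\noindent\textbf{Step 1: irreducible representations.}
The real-linear functionals $f\le w$ on $\fA$ are those of the form
$\re\varphi(z\otimes\cdot)$, with $\varphi$ a positive functional of norm at most
one on $C(\T)\otimes\fA$. An extreme one comes from a pure state $\varphi$, so it
equals $\re\lambda\rho$ with $\lambda\in\T$ and $\rho$ pure. Conversely, these
functionals are extreme even in the usual dual ball. The norm-connected
components of the set of extreme points are the sets
\[
 \mathcal E_\tau=\{\re\lambda\ip x{\tau(\cdot)x}:\lambda\in\T,\ \|x\|=1\},
\]
one for each class of irreducible representations $\tau$. Indeed, each
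$\mathcal E_\tau$ is connected, and distinct ones are at distance $2$. The closed
real span of $\mathcal E_\tau$ is the predual of $\mathcal B(H_\tau)$.

The adjoint of $\Phi$ thus maps each component $\mathcal E_\sigma$ for $\fB$ onto
a component $\mathcal E_\tau$ for $\fA$. It induces an isomorphism of the
preduals, so $\dim H_\tau=\dim H_\sigma$. Dualizing, we get a real-linear
bijection $\Phi_\sigma:\mathcal B(H_\tau)\to\mathcal B(H_\sigma)$ that preserves
$w$ and satisfies $\sigma\Phi=\Phi_\sigma\tau$. By the theorem of Bai and Hou,
\[
 \text{(i)}\quad\sigma\Phi(a)=\mu_\sigma\pi_\sigma(a)\qquad\text{or}\qquad
 \text{(ii)}\quad\sigma\Phi(a)=\mu_\sigma\pi_\sigma(a)^*.
\]
Here $\mu_\sigma\in\T$, and $\pi_\sigma$ is a linear or conjugate-linear
irreducible representation of $\fA$ on $H_\sigma$. One-dimensional
representations are counted under (i).

\smallskip\noindent\textbf{Step 2: exclusion of (ii).}
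Suppose that $\sigma_0$ is of type (ii). Let $\mathfrak J$ be the ideal of
elements annihilated by all $\pi_\sigma$ of type (i). For $a,b,c\in\fA$, put
$d=\Phi^{-1}(\Phi(a)\Phi(b)^*\Phi(c))$. Then
\begin{equation}\label{eq:triple}
 \pi_\sigma(d)=\pi_\sigma(ab^*c)\ \text{ in type (i)},\qquad
 \pi_\sigma(d)=\pi_\sigma(cb^*a)\ \text{ in type (ii)}.
\end{equation}
So $d-ab^*c\in\mathfrak J$. As $\dim H_{\sigma_0}\ge2$, this element lies outside
$\ker\pi_{\sigma_0}$ for suitable $a,b,c$. Hence $\pi_{\sigma_0}$ is irreducible on
$\mathfrak J$, and $\mathfrak J$ is noncommutative. It therefore contains an
element $n\ne0$ with $n^2=0$.

Compression to the support of $n^*n$ gives $n^*n\sorth n$. If $P$ is the range
projection of $n$, then
\[
 w(n+n^*nx)\ge\tfrac12\|P(n+n^*nx)\|=\tfrac12\|n\|=w(n)\qquad(x\in\fA).
\]
Thus $n^*n\morth n$. On the other hand, \eqref{eq:triple} gives
$\Phi(n)\Phi(n)^*\Phi(c)=\Phi(cn^*n)$. Letting $c$ run through an approximate
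unit shows that $\Phi(n^*n)$ lies in the closure of $\Phi(n)\fB$. Since
$\Phi(n^*n)\sorth\Phi(n)$, we get $\Phi(n^*n)=0$, a contradiction.

\smallskip\noindent\textbf{Step 3: conclusion.}
Represent $\fB$ faithfully by $\bigoplus\sigma$. Then $\Phi=u\pi$, where
$\pi=\bigoplus\pi_\sigma$ and the unitary $u=\bigoplus\mu_\sigma I$ commutes with
$\fB$. We have $\pi(a^*b)=\Phi(a)^*\Phi(b)$, and every element of a
$C^*$-algebra is a product of two elements. Hence $\pi(\fA)=\fB$ and $u\fB=\fB$.
So $\pi$ is a real-linear $*$-isomorphism and $u$ is a central multiplier.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\begin{example}\label{ex:comm}
Hypothesis \eqref{eq:hyp} cannot be omitted, even for linear injections of
$\BH$ into itself. Let $H$ be infinite dimensional with orthonormal basis
$(e_\iota)$. Take the rational convex combinations of the functionals
$\lambda\ip x{\cdot\,x}$, where $(\lambda,x)$ runs over a dense subset of
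$\T\times\Sp$ of cardinality $\dim H$. They form a family $(f_\iota)$ that is
weak$^*$ dense in the set of linear functionals $f$ with $|f|\le w$. Define
\[
 \Phi(A)e_\iota=f_\iota(A)e_\iota.
\]
Then $w(\Phi(A))=w(A)$. If $A\sorth B$, there is such an $f$ with $f(A)=w(A)$
and $f(B)=0$. Approximate it by the $f_\iota$ in the inequality
\[
 w(\Phi(A)+\Phi(B)X)\ge|f_\iota(A)|-|f_\iota(B)|\,\|X\|.
\]
This gives $\Phi(A)\sorth\Phi(B)$. So $\Phi$ is a preserver. Its range is
commutative, which rules out \eqref{eq:form}.
\end{example}

\begin{example}\label{ex:sa}
Theorem~\ref{thm:main} has no analogue for isometries of the numerical radius,
nor for preservers on self-adjoint operators. We use a compression of the kind
considered in~\cite{CLP}. Let $e_1,e_2\in H$ be orthonormal, let $K$ be the
orthogonal complement of $(e_1,e_2)$ in $H\oplus H$, and put
$\Phi(T)=P_K(T\oplus T)|_K$. This map is unital and sends compact operators to
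compact operators. For each $x\in\Sp$, the space $K$ contains a unit vector
$(\alpha x,\beta x)$. Hence $w(\Phi(T))=w(T)$.

For self-adjoint $A,B$, the relation $A\sorth B$ holds exactly when there are
unit vectors $x_n$ with $|\ip{x_n}{Ax_n}|\to w(A)$ and $Bx_n\to0$
\cite[Section~3]{SQH}. So $\Phi$ preserves $\morth$ on self-adjoint operators.

Suppose that \eqref{eq:form} held for self-adjoint $A$. Then $c=1$ and
$\Phi(P_x)Vx=Vx$, so $Vx\in\C x\oplus\C x$. Additivity gives
$Vx=(\alpha x,\beta x)$ with $(\alpha,\beta)\ne0$ independent of $x$. But then
$Ve_1$ and $Ve_2$ do not both lie in $K$.
\end{example}

\begin{example}\label{ex:two}
Theorem~\ref{thm:main} fails for $\dim H=2$ and $\dim K=4$. Let $K$ be $M_2(\C)$
with the Hilbert--Schmidt inner product, and put
\[
 \Phi(T)Z=TZ-\tfrac14(\tr T)(Z-Z^t)\qquad(T,Z\in M_2(\C)).
\]
The map $\Phi$ is linear and preserves adjoints. Let $T$ be self-adjoint with
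eigenvalues $a\pm b$. Then $\Phi(T)$ is unitarily equivalent to
\[
 (a+b)\oplus(a-b)\oplus\begin{pmatrix}a&b\\b&0\end{pmatrix},
\]
whose norm is $|a|+|b|=\|T\|$. Hence $w(\Phi(T))=w(T)$ for all $T$.

Let $A\sorth B$ with $A,B\ne0$. Take a linear functional $f$ with $|f|\le w$,
$f(A)=w(A)$, and $f(BX)=0$ for all $X$. It has the form $f(T)=\ip u{Tv}$ with
$\|u\|=1$ and $B^*u=0$. The functional $g(S)=\ip{uu^t}{S(vu^t)}$ is the
composition of $f$ with a compression, so $|g|\le w$. Since
$\Phi(T)^*(uu^t)=T^*uu^t$, we have $g(\Phi(A))=w(A)$ and $g(\Phi(B)X)=0$ for all
$X$. So $\Phi$ is a preserver.

The range of $\Phi$ generates an algebra containing all left multiplications
and the transposition $Z\mapsto Z^t$. It is therefore irreducible on $K$, and
\eqref{eq:form} fails. We do not know whether there are nonzero preservers
$M_n(\C)\to M_m(\C)$ without a summand $cVAV^*$ when $m>n\ge3$.
\end{example}

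\end{document}
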